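\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Equivariant slice disks from two handlebodies]{Equivariant topological slice disks from two handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boyle and Chen that strongly negative amphichiral knots with Alexander polynomial one are equivariantly topologically slice. The proof uses no bordism groups, $Pin$ structures or surgery obstruction groups.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Freedman, a knot with Alexander polynomial one bounds a locally flat disk in $B^4$ whose complement has infinite cyclic fundamental group \cite{Fre84}, \cite[Theorem 11.7B]{FQ}. When the knot has a symmetry, one may ask for a disk which shares it. This can fail for strong inversions \cite[Example 4.8]{BI}, but Boyle and Chen \cite{BC} proved that it is always possible for the following kind of symmetry. The purpose of this note is to simplify their proof.

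\begin{definition}
Let $K\subset S^3$ be a smooth knot and let $\rho$ be a smooth involution of $S^3$ preserving $K$. The pair $(K,\rho)$ is a \emph{strongly negative amphichiral knot} if $\rho$ has exactly two fixed points and both lie on $K$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{BC}}]\label{thm:main}
Every strongly negative amphichiral knot $(K,\rho)$ with $\Delta_K(t)=1$ has an equivariant topological slice disk $D\subset B^4$ with $\pi_1(B^4- D)\cong\Z$.
\end{theorem}

As in \cite{BC}, the problem is to find a suitable 4-manifold bounded by the non-orientable 3-manifold $Q=S^3_0(K)/\rho$. Boyle and Chen obtain a first null-bordism by computing $\Omega_3^{Pin^-}(S^1)$ and comparing the Brown invariant with the Arf invariant of $K$. They then correct its fundamental group by surgery on circles, compute $L_4(\Z[\Z^-])$, remove the surgery obstruction with the $E_8$ manifold, and stabilize with copies of $S^2\times S^2$ before applying the sphere embedding theorem.

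We replace all of these steps by one gluing. Cut $Q$ into a product $F\times[0,1]$ and its complement $A$, where $F$ is a surface dual to a generator of $H^1(Q;\Z)$. The condition $\Delta_K(t)=1$ picks out two handlebodies $H_a$ and $H_b$ with boundary $F$ such that
\[
H_a\cup (F\times[0,1])\cup H_b\cong S^3
\qquad\text{and}\qquad
H_a\cup A\cup H_b \text{ is a homology sphere.}
\]
Fill the first with a ball $B$ and the second with a contractible manifold $C$, and glue $B$ to $C$ along the two handlebodies. The result has boundary $Q$ and fundamental group $\Z$. The spheres to be surgered come from the cores of $H_b$, and their duals come from its meridian disks. The remaining deep inputs are Theorems \ref{thm:freedman} and \ref{thm:sphere} below. These also underlie \cite{BC}, where the first enters through the $E_8$ manifold and the recognition of the 4-ball.

We know of two other relevant approaches. The existence of a homotopy circle bounded by $Q$ is a special case of results of Davis and Hillman \cite{DH}, who construct a Poincar\'e pair and realize it using surgery theory; see also \cite[11.6A]{FQ}. We do not use these results. For knots without symmetry, Garoufalidis and Teichner \cite{GT} avoid $L$-theory by ambient surgery on a Seifert surface in $B^4$. As observed in \cite{BC}, that argument does not apply directly here, because $K$ has no invariant Seifert surface.

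Boyle, Chen and Conway \cite{BCC} have since shown that the involution of $B^4$ in Theorem \ref{thm:main} can be taken to be linear. Their proof takes the construction of \cite{BC} as its starting point.

\subsection{Examples}
Nontrivial knots satisfying the hypotheses of Theorem \ref{thm:main} are described in \cite[Section 1.1]{BC}. To see our construction in the simplest case, let $K$ be the unknot with its linear symmetry. Then $Q$ is the non-orientable $S^2$-bundle over $S^1$ and $F$ is a fiber. The handlebodies are 3-balls and $C$ is a 4-ball, so $B\cup C$ is the non-orientable $B^3$-bundle over $S^1$ and no surgery is needed.

\subsection{Open questions}
Our argument recognizes the 4-ball only at the end, and so it gives no direct control over the involution.

\begin{question}
Can the disk in Theorem \ref{thm:main} be constructed directly in $B^4$ with its linear involution, without the classification of involutions in \cite{BCC}?
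\end{question}

\subsection{Organization}
Section \ref{sec:background} contains the definitions and the results we quote. Section \ref{sec:proof} contains the proof.

\subsection{Acknowledgments}
The reduction to $Q$ and the final equivariant 2-handle are taken from \cite{BC}, and the free involution on $S^3_0(K)$ appears in Kawauchi's work \cite{Kaw}. Boyle and Chen also fill $F$ with a handlebody in building their null-bordism. The new point here is to use two different handlebodies, chosen so that both pieces of $Q$ close up to homology spheres. The curves which define them are an analog of the trivial Alexander basis of \cite{GT}, and the aim of replacing $L$-theory with explicit spheres comes from that paper. The splitting of $H_1(F)$ by the two ends of a covering space is familiar from codimension one splitting theory \cite{Cap}.

\section{Background}\label{sec:background}

Homology has integer coefficients, and 4-manifolds are topological.

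\subsection{Equivariant slice disks}
An involution of a manifold is \emph{locally linear} if near each fixed point it is topologically conjugate to a linear map.

\begin{definition}
An \emph{equivariant topological slice disk} for $(K,\rho)$ is a locally flat, properly embedded disk $D\subset B^4$ with boundary $K$ which is invariant under some locally linear involution of $B^4$ extending $\rho$.
\end{definition}

\subsection{Contractible 4-manifolds}

\begin{theorem}[{\cite[Theorems 1.4$'$ and 1.6]{Fre82}}]\label{thm:freedman}
\leavevmode
\begin{enumerate}
\item Every integral homology 3-sphere bounds a compact contractible 4-manifold.
\item A closed 4-manifold which is homotopy equivalent to $S^4$ is homeomorphic to $S^4$.
\end{enumerate}
\end{theorem}

We use (2) in the following form: \emph{if $P$ is a compact simply connected 4-manifold with $\partial P=S^3$ and $\chi(P)=1$, then the identity of $S^3$ extends to a homeomorphism $P\to B^4$.} Indeed, $P\cup B^4$ is simply connected with Euler characteristic 2, so it is a homotopy sphere and hence $S^4$. Thus $P$ is a ball by the Schoenflies theorem \cite{Bro}, and the homeomorphism can be corrected on the boundary by coning.

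\subsection{The sphere embedding theorem}\label{sec:spheres}
Let $Y$ be a compact connected 4-manifold, possibly non-orientable, with $\pi_1(Y)=\langle t\rangle\cong\Z$. Orient its universal cover $\wt Y$, identify $\pi_2(Y)$ with $H_2(\wt Y)$, and write $x\cdot y\in\Z$ for the intersection number in $\wt Y$. We need three facts about the usual invariants of $x,y\in\pi_2(Y)$; see \cite[Section 1]{PRT}.
\begin{itemize}
\item The coefficients of the equivariant intersection number $\lambda(x,y)\in\Z[t^{\pm1}]$ are, up to sign, the integers $x\cdot t^ky$. The constant term corresponds to $k=0$.
\item The normal Euler number of an immersed sphere representing $x$, reduced mod 2, is denoted $w_2(x)$. It equals $x\cdot x$ mod 2.
\item The reduced self-intersection number $\wt\mu(x)$ counts only double points with nontrivial double point loop. It therefore vanishes if $x$ is represented by a sphere in a simply connected open subset of $Y$.
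\end{itemize}

The next statement is the sphere embedding theorem for the good group $\Z$ \cite[Section 5.1]{FQ}, \cite[Section 20.3]{DET}. We take its formulation from \cite[Theorem B and the remarks following it]{PRT}.

\begin{theorem}\label{thm:sphere}
With $Y$ as above, suppose that $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g\in\pi_2(Y)$ satisfy
\[
\lambda(\alpha_i,\alpha_j)=0,\qquad \wt\mu(\alpha_i)=0,\qquad \lambda(\alpha_i,\beta_j)=\delta_{ij},\qquad w_2(\beta_j)=0
\]
for all $i$ and $j$. Then the $\alpha_i$ are represented by disjoint, locally flat, embedded spheres $S_i\subset\Int Y$ with trivial normal bundles. Moreover, for each $j$ there is an immersed sphere which meets $S_j$ transversely in one point and misses the other $S_i$.
\end{theorem}

To check these hypotheses we use the following observation about an oriented 4-manifold $X$. It holds because any cycle can be pushed into the interior of $X$.
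\begin{equation}\label{eq:boundary}
\text{If $x\in H_2(X)$ is represented in $\partial X$, then $x\cdot y=0$ for all $y\in H_2(X)$.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a strongly negative amphichiral knot $(K,\rho)$ with $\Delta_K(t)=1$. Lemmas \ref{lem:nbhd} and \ref{lem:quotient} describe the 3-manifold $Q$, Lemmas \ref{lem:surface} and \ref{lem:curves} provide the handlebodies, and Lemmas \ref{lem:filling} and \ref{lem:spheres} provide the input for Theorem \ref{thm:sphere}. We regard $S^1$ and $D^2$ as subsets of $\mathbb{C}$.

\begin{lemma}\label{lem:nbhd}
There is an invariant tubular neighborhood $N=S^1\times D^2$ of $K=S^1\times\{0\}$, parametrized by the Seifert framing, on which $\rho(z,w)=(\bar z,-w)$.
\end{lemma}
\begin{proof}
The fixed points are isolated, so the derivative of $\rho$ at each of them is $-I$. Hence $\rho$ reverses the orientations of both $S^3$ and $K$. Using an invariant metric, choose a Seifert framed tubular neighborhood in which $\rho(z,w)=(\bar z,u(z)w)$ for some $u\colon S^1\to S^1$ with $u(1)=-1$. Since $\rho$ takes a longitude having linking number zero with $K$ to another such longitude, $u$ has degree zero. Write $u=-e^{2i\theta}$, where $\theta\colon S^1\to\mathbb{R}$ and $\theta(1)=0$. The equation $\rho^2=\mathrm{id}$ gives $\theta(\bar z)=-\theta(z)$. Now replace the coordinate $w$ by $e^{i\theta(z)}w$.
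\end{proof}

Let $E=S^3-\Int N$, and form the $0$-surgery $M=E\cup(D^2\times S^1)$ by gluing along the identity of $S^1\times S^1$. The formula $(z,w)\mapsto(\bar z,-w)$ extends $\rho|_E$ to a free involution of $M$. Let $Q$ be the quotient. The circle $m=\{0\}\times S^1$ generates $H_1(M)\cong\Z$ and double covers a circle $\gamma\subset Q$.

\begin{lemma}\label{lem:quotient}
There is a homomorphism $\phi\colon\pi_1(Q)\to\Z$ with $\phi(\gamma)=1$ and $\pi_1(M)=\phi^{-1}(2\Z)$. The corresponding infinite cyclic cover $\wt Q$ has $H_1(\wt Q)=0$.
\end{lemma}
\begin{proof}
The commutator subgroup $G$ of $\pi_1(M)$ is normal in $\pi_1(Q)$. The group $\pi_1(Q)/G$ contains $H_1(M)=\langle\gamma^2\rangle\cong\Z$ with index two, and $\gamma$ lies in the other coset. So $\pi_1(Q)/G$ is infinite cyclic and generated by $\gamma$. Let $\phi$ be the quotient map.

Then $\wt Q$ is the infinite cyclic cover of $M$, which is the union of the infinite cyclic cover $\wt E$ and $D^2\times\mathbb{R}$. Thus $H_1(\wt Q)$ is a quotient of the Alexander module $H_1(\wt E)$. This module vanishes, since it has a square presentation matrix with determinant $\Delta_K(t)=1$.
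\end{proof}

The next four lemmas use only that $\phi$ is onto and $H_1(\wt Q)=0$. The first is standard.

\begin{lemma}\label{lem:surface}
There is a connected, orientable, co-oriented closed surface $F\subset Q$ such that $\phi$ is given by signed intersection with $F$.
\end{lemma}
\begin{proof}
By transversality, some co-oriented closed surface represents $\phi$. Choose one, $F$, with as few components as possible. Consider the connected directed graph with a vertex for each component of $Q-F$ and an edge for each component of $F$. If two edges entered the same vertex, or left the same vertex, we could tube the two components together through that region and reduce their number. So the graph is a directed path or cycle. Since $\phi$ counts the edges crossed by a loop and is onto, the graph is a cycle of length one.

Finally, $\wt Q$ is orientable because $H_1(\wt Q)=0$. The surface $F$ lifts to a two-sided surface in $\wt Q$, so it is orientable too.
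\end{proof}

Let $g$ be the genus of $F$. Choose a neighborhood $F\times[0,1]\subset Q$, with the second coordinate increasing in the positive direction, and put $F_s=F\times\{s\}$. Let $A=Q-(F\times(0,1))$, a connected manifold with boundary $F_0\sqcup F_1$.

The cover $\wt Q$ is an infinite stack of alternating copies of $F\times[0,1]$ and $A$. Each copy of $A$ has $F_1$ at the bottom and $F_0$ at the top. A lift of any $F_s$ cuts $\wt Q$ into a lower half $Q_-$ and an upper half $Q_+$. As manifolds with boundary $F$, these do not depend on $s$ or on the lift. Hence
\begin{equation}\label{eq:splittings}
\wt Q=Q_-\cup_F Q_+,\qquad
\wt Q=Q_-\cup_{F_1}A\cup_{F_0}Q_+,\qquad
Q_+=A\cup_{F_0}Q_+.
\end{equation}

\begin{lemma}\label{lem:curves}
There are oriented simple closed curves $a_1,b_1,\dots,a_g,b_g$ on $F$, disjoint except that $a_i$ meets $b_i$ transversely in one point, such that:
\begin{enumerate}
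\item each $b_i$ is null-homologous in $Q_-$;
\item the curves $a_i\times\{0\}$ and $b_i\times\{1\}$ together generate $H_1(A)$;
\item each $a_i\times\{1\}$ is homologous in $A$ to an integer combination of the $a_j\times\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_\pm$ be the kernel of $H_1(F)\to H_1(Q_\pm)$. The intersection form of $F$ vanishes on each $L_\pm$, as it does for the boundary of any oriented 3-manifold. We apply the Mayer--Vietoris sequence to the three decompositions in \eqref{eq:splittings} in turn.

The first shows that $H_1(F)\to H_1(Q_-)\oplus H_1(Q_+)$ is onto. So for any $x\in H_1(F)$ there is a $y\in L_+$ with the same image as $x$ in $H_1(Q_-)$, and then $x-y\in L_-$. Thus $H_1(F)=L_++L_-$. Since the intersection form is unimodular and vanishes on both subgroups, the sum is direct and $L_-$ is dual to $L_+$. A basis of $L_+$ and the dual basis of $L_-$ therefore form a symplectic basis of $H_1(F)$. The mapping class group surjects onto the symplectic group \cite[Theorem 6.4]{FM}, so these bases are represented by curves $a_i$ and $b_i$, respectively, which intersect as stated. In particular (1) holds.

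The second decomposition shows that
\[
H_1(F_1)\oplus H_1(F_0)\to H_1(A)\oplus H_1(Q_-)\oplus H_1(Q_+)
\]
is onto. A preimage of $(x,0,0)$ lies in $L_-\oplus L_+$, which proves (2).

By the third decomposition, $a_i\times\{1\}$ is null-homologous in $A\cup_{F_0}Q_+$. Hence the element $(a_i\times\{1\},0)$ of $H_1(A)\oplus H_1(Q_+)$ is the image of a class in $H_1(F_0)$. That class lies in $L_+$, which proves (3).
\end{proof}

Let $H_a$ and $H_b$ be the handlebodies with boundary $F$ in which the $a_i$ and the $b_i$, respectively, bound disjoint disks. Use them to close up the two pieces of $Q$:
\[
S=H_a\cup_{F_0}(F\times[0,1])\cup_{F_1}H_b,
\qquad
\Sigma=H_a\cup_{F_0}A\cup_{F_1}H_b.
\]
The first is the standard genus $g$ Heegaard splitting of $S^3$, so $S$ bounds a 4-ball $B$. The second has $H_1(\Sigma)=0$ by Lemma \ref{lem:curves}(2), so it is a homology sphere. By Theorem \ref{thm:freedman}(1), it bounds a compact contractible 4-manifold $C$. Glue $B$ to $C$ by the identity on both handlebodies to obtain
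\[
V_0=B\cup_{H_a\sqcup H_b}C.
\]

\begin{lemma}\label{lem:filling}
The manifold $V_0$ has $\partial V_0=Q$, $\chi(V_0)=2g$ and $\pi_1(V_0)\cong\Z$. The inclusion $Q\subset V_0$ induces $\phi$.
\end{lemma}
\begin{proof}
The boundary is $(F\times[0,1])\cup A=Q$, and $\chi(V_0)=1+1-2(1-g)=2g$. The pieces $B$ and $C$ are simply connected and their intersection has two components. By van Kampen's theorem, signed intersection with $H_b$ is an isomorphism $\pi_1(V_0)\to\Z$. For a loop in $Q$ this is signed intersection with $\partial H_b=F_1$, which is $\phi$.
\end{proof}

\begin{lemma}\label{lem:spheres}
There are classes $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g\in\pi_2(V_0)$ satisfying the hypotheses of Theorem \ref{thm:sphere}.
\end{lemma}
\begin{proof}
The universal cover $\wt V_0$ is an infinite stack of alternating copies of $B$ and $C$, with boundary $\wt Q$. Fix a lift of $H_b$. We write $H_b$ for this lift, $B$ for the piece below it, and $C$ for the piece above it. Put $X=B\cup_{H_b}C$. The translates of $\Int X$ are pairwise disjoint, so $\Int X$ projects homeomorphically to a simply connected open subset of $V_0$.

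Let $\delta_j\subset H_b$ be the disk bounded by $b_j\times\{1\}$. Push $a_i\times\{1\}$ into the interior of $H_b$ to get a curve $c_i$ which meets $\delta_i$ transversely once and misses the other $\delta_j$. We define the classes as follows.
\begin{itemize}
\item Join null-homotopies of $c_i$ in $B$ and in $C$ to get a sphere $\alpha_i$ in $\Int X$. Choose it to cross $H_b$ transversely, exactly along $c_i$.
\item By Lemma \ref{lem:curves}(1), $\partial\delta_j$ bounds a 2-chain in the half $Q_-\subset\wt Q$ below $\partial H_b$. Cap off $\delta_j$ with this chain to get a class $\beta_j\in H_2(\wt V_0)\cong\pi_2(V_0)$.
\end{itemize}
We check the four hypotheses using the facts in Section \ref{sec:spheres}.

First, $\wt\mu(\alpha_i)=0$ because $\alpha_i$ lies in $\Int X$.

Second, $\alpha_i$ misses $\wt Q$ and all other lifts of $H_b$. So it meets the cycle $t^k\beta_j$ only if $k=0$ and $i=j$, and then only at the transverse point $c_i\cap\delta_i$. After changing the signs of some $\beta_j$, we have $\lambda(\alpha_i,\beta_j)=\delta_{ij}$.

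Third, $\beta_j$ is represented in $H_b\cup Q_-$, which is the boundary of the half of $\wt V_0$ below $H_b$. By \eqref{eq:boundary}, $\beta_j\cdot\beta_j=0$, so $w_2(\beta_j)=0$.

It remains to show that $\alpha_i\cdot t^k\alpha_j=0$ for all $i$, $j$ and $k$. For $k\neq0$ the spheres are disjoint. For $k=0$, note that the Mayer--Vietoris map $H_2(X)\to H_1(H_b)$ is an isomorphism, since $B$ and $C$ are contractible. Up to sign, it sends $\alpha_i$ to the class of $a_i\times\{1\}$. This curve bounds a 2-chain in $H_a\cup(F\times[0,1])\subset\partial B$. By Lemma \ref{lem:curves}(3), it also bounds a 2-chain in $A\cup H_a\subset\partial C$. The difference of these chains is a cycle in $\partial X$ with the same image in $H_1(H_b)$, so it represents $\pm\alpha_i$. Hence $\alpha_i\cdot\alpha_j=0$ by \eqref{eq:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:sphere} to the classes in Lemma \ref{lem:spheres}, and let $V$ be the result of surgery on the $g$ embedded spheres. The geometric duals make the meridians of these spheres null-homotopic in their complement, so removing the spheres does not change $\pi_1$. Neither does gluing in copies of $D^3\times S^1$ along $S^2\times S^1$. Each surgery lowers the Euler characteristic by 2. By Lemma \ref{lem:filling},
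\[
\partial V=Q,\qquad \pi_1(V)\cong\Z,\qquad \chi(V)=0,
\]
and the inclusion $Q\subset V$ induces $\phi$.

Let $W$ be the connected double cover of $V$. Then $\chi(W)=0$. By Lemma \ref{lem:quotient}, $\partial W=M$, the deck transformation restricts to our involution of $M$, and $\pi_1(W)\cong\Z$ is generated by $m=\gamma^2$.

Attach the 2-handle $h=D^2\times D^2$ to $W$ by the identity of $D^2\times S^1\subset M$, and call the result $P$. Its boundary is $E\cup(S^1\times D^2)=S^3$. The handle is attached along $m$, so $P$ is simply connected, and $\chi(P)=1$. By the consequence of Theorem \ref{thm:freedman}(2) noted above, we may identify $P$ with $B^4$ by a homeomorphism which is the identity on $S^3$.

The deck transformation of $W$ and the map $(z,w)\mapsto(\bar z,-w)$ of $h$ agree on $D^2\times S^1$, so they define an involution of $P$. It restricts to $\rho$ on $S^3$ by Lemma \ref{lem:nbhd}. It is locally linear, since it is free on $W$ and linear on $h$. The disk $D=D^2\times\{0\}\subset h$ is invariant, locally flat and properly embedded, and $\partial D=K$. Finally, $P-D$ deformation retracts to $W$, so $\pi_1(B^4-D)\cong\Z$.
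\end{proof}

\end{document}
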